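\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{yhmath}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{obs}[defi]{Remark}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{intteo}{Theorem}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\et}{\textnormal{\'et}}

\title[Descent and hulls for $p$-adic Cherednik algebras]{\'Etale descent and holomorphic hulls for $p$-adic Cherednik algebras}
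\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a finite group $G$ act on a smooth affinoid space $X$ over an arbitrary complete non-archimedean field of characteristic zero. We show that the $p$-adic Cherednik algebras of $X$ are Fréchet-Stein for all parameters, without assuming that $X$ has étale coordinates, and that their co-admissible modules satisfy Tate acyclicity and Kiehl's Theorem on the étale site of $X/G$. We also show that two $G$-stable affinoid subdomains define the same completion of the Cherednik algebra if and only if they have the same holomorphic hull. This strengthens the main theorems of Peña Vázquez, shows that his condition on the Shilov boundary is necessary, and settles the gluing problem left open in his work.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
To a smooth variety $X$ with an action of a finite group $G$, P. Etingof attached in \cite{Eti} a family of filtered deformations of the skew group algebra $G\ltimes \D_X$. These Cherednik algebras are generated by functions, group elements and Dunkl-Opdam operators, and they depend on a scalar $t$, an invariant function $c$ on the set of reflection hypersurfaces, and a twist $\omega$. On a rigid analytic space, the natural counterpart of $\D_X$ is the sheaf $\wideparen{\D}_X$ of Ardakov-Wadsley \cite{AW}. Its module theory rests on two facts: its sections over affinoid spaces are Fréchet-Stein algebras in the sense of \cite{ST}, and co-admissibility of modules is a local property. The second fact is known as Kiehl's Theorem.\bigskip

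F. Peña Vázquez combined the two theories in \cite{PV}. Let $X$ be a smooth affinoid space with a $G$-action, and write $H(X)=H_{t,c,\omega}(X,G)$ for its Cherednik algebra. If a $G$-stable affinoid subdomain $U\subset X$ avoids the reflection hypersurfaces, then $H(X)$ maps to $G\ltimes\wideparen{\D}_{\omega/t}(U)$. Let $\HH(X)_U$ be the closure of the image. The main theorem of \cite{PV} says that, among those $U$ which contain the Shilov boundary of $X$, this algebra does not depend on $U$ and is Fréchet-Stein. The second theorem of \cite{PV} assembles these algebras into a \v{C}ech acyclic sheaf on the étale site of $X/G$.

These theorems assume that the ground field is discretely valued, that $X$ has an étale map to an affine space, and that $t\neq 0$. Their proofs use a free $G$-stable Lie lattice defined on all of $X$. Such lattices are hard to localize, and for this reason Kiehl's Theorem is left open in \cite[Section 4.6]{PV}. Co-admissible sheaves are therefore only defined there on affinoid spaces with coordinates.\bigskip

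In this paper we remove the three assumptions, determine exactly how $\HH(X)_U$ depends on $U$, and prove Kiehl's Theorem in the étale topology. Let $K$ be any complete, non-trivially valued non-archimedean field of characteristic zero, for instance $\mathbb{C}_p$. Let $X$ be any smooth $K$-affinoid space with a $G$-action. Fix $t\in K$, a reflection function $c$, and a $G$-invariant closed $2$-form $\omega$. We define $\HH(X)$ as the completion of $H(X)$ for all submultiplicative seminorms which are continuous on $\OX(X)$. For an arbitrary $G$-stable affinoid subdomain $U\subset X$, we let $\HH(X)_U$ be the closure of the image of $H(X)$ in $\HH(U)$. This extends the definition recalled above. We write $|f|_U$ for the supremum of a function on $U$. The holomorphic hull of $U$ is the set of Berkovich points $x$ of $X$ with $|f(x)|\leq |f|_U$ for all $f\in\OX(X)$.

\begin{intteo}\label{intro 1}
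Let $U,V\subset X$ be $G$-stable affinoid subdomains.
\begin{enumerate}[label=(\roman*)]
\item $\HH(X)$ is a two-sided Fréchet-Stein algebra, faithfully flat over $H(X)$ on both sides.
\item The identity of $H(X)$ induces a continuous map $\HH(X)_V\rightarrow \HH(X)_U$ if and only if $U$ lies in the holomorphic hull of $V$.
\item The map $\HH(X)\rightarrow\HH(X)_U$ is an isomorphism if and only if $U$ contains the Shilov boundary of $X$.
\end{enumerate}
\end{intteo}
\begin{proof}
Combine Theorems \ref{teo Cherednik} and \ref{teo hull} with Corollary \ref{coro Shilov}.
\end{proof}

For an affinoid space $Y$ étale over $X/G$, put $X_Y=Y\times_{X/G}X$.

\begin{intteo}\label{intro 2}
The rule $Y\mapsto \HH(X_Y)$ defines a sheaf $\HH$ on $(X/G)_{\et}$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item The restriction map along any étale map of affinoid objects is $c$-flat. It is $c$-faithfully flat if the map is surjective.
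\item Every co-admissible $\HH(X)$-module $M$ localizes to a sheaf $\Loc(M)$ on $(X/G)_{\et}$ with no higher cohomology on affinoid objects.
\item \textnormal{(Kiehl's Theorem)} The functor $\Loc$ is an equivalence from co-admissible $\HH(X)$-modules to the sheaves of $\HH$-modules which are étale locally the localization of a co-admissible module.
\end{enumerate}
\end{intteo}
\begin{proof}
Combine Theorems \ref{teo descent} and \ref{teo Cherednik}.
\end{proof}

Theorem \ref{intro 1}(i) and Theorem \ref{intro 2} are special cases of a result on filtered algebras, which holds in any characteristic and requires no smoothness.

\begin{intteo}\label{intro 3}
Let $A$ be an affinoid algebra, and let $H$ be a positively and exhaustively filtered $K$-algebra with a homomorphism $A\rightarrow F_0H$. Assume that $\gr H$ is a finite module over a central subalgebra generated by $A$ and finitely many homogeneous elements of positive degree. Then the completion $\wideparen{H}$ of $H$ for the submultiplicative seminorms continuous on $A$ is two-sided Fréchet-Stein and faithfully flat over $H$. The conclusions of Theorem \ref{intro 2} hold for it on the étale site of $\Sp(A)$.
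\end{intteo}
\begin{proof}
Combine Theorems \ref{teo FS}, \ref{teo faithfully flat} and \ref{teo descent}.
\end{proof}

Theorem \ref{intro 3} also covers spherical Cherednik algebras, and enveloping algebras of coherent Lie algebroids which need not be locally free.\bigskip

Let us describe the proofs. For Theorem \ref{intro 3}, we build integral forms of $H$ by rescaling lifts of \emph{central} generators of $\gr H$. For a Cherednik algebra these generators are invariant functions on the cotangent bundle, so no lattice of vector fields is needed. After rescaling they become central modulo a pseudo-uniformizer. Both the transition maps of the resulting tower and the restrictions to Laurent subdomains are then obtained by localizing at such elements, and a single flatness argument handles both. Étale descent reduces to Laurent coverings and finite étale maps.

For Theorem \ref{intro 1}(ii), we define local norms $|h|_{x,r}$ on $H(X)$, indexed by a point $x$ and a radius $r$. We show that, for a suitable metric on the tangent bundle, the function $x\mapsto |h|_{x,r}$ is a supremum of absolute values of global functions. The main input is a bound on \v{C}ech cohomology which is uniform over all divided powers of the cotangent bundle.

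\subsection*{Future and related work}
For locally free Lie algebroids, the Fréchet-Stein property and Kiehl's Theorem in the analytic topology are due to Ardakov-Wadsley \cite{AW}, who mention without details that their construction localizes to the étale site. A. Bode \cite{Bode} removed the need for a smooth Lie lattice, and K. Ardakov \cite[Section 4]{Ard} treated general ground fields. Section \ref{section Banach} adapts their methods. The use of the Raynaud-Gruson theorem is taken from \cite{Ard}, the flatness argument with completed Ore extensions from \cite[Section 4]{AW} and \cite{Ard}, and the gluing argument from \cite{Kiehl} and \cite[Section 2.7]{KL}. The dévissage of étale coverings is due to de Jong and van der Put \cite{dJvdP}. Earlier faithful flatness theorems over discretely valued fields appear in \cite{SS}, \cite{ABW} and \cite{PV}. In \cite{PVO}, the $p$-adic Cherednik algebra of the analytification of an affine variety is identified with an Arens-Michael envelope, which is the model for our definition of $\HH(X)$.

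We leave one question open: we do not know whether $\HH(X)_U$ is Fréchet-Stein for \emph{every} $U$. Corollary \ref{coro Weierstrass} gives a sufficient condition and a necessary one.

\subsection*{Notation and Conventions}
The field $K$ is complete for a non-trivial non-archimedean absolute value. Its valuation ring is $\R$, and $\pi\in\R$ satisfies $0<|\pi|<1$. Only Section \ref{section Cherednik} requires characteristic zero. Seminorms are ultrametric. For an $\R$-module $M$, we write $\widehat{M}$ for its $\pi$-adic completion and $M_K=M\otimes_\R K$. Modules are left modules. All hypotheses pass to opposite algebras, so the results also hold for right modules.

We use the following facts from \cite[Sections 2 and 3]{ST}, whose proofs are valid over any such $K$. A finitely generated module over a noetherian Banach algebra has a canonical Banach topology, and its submodules are closed. A Fréchet-Stein algebra is a limit $\mathscr{E}=\varprojlim E_n$ of noetherian Banach algebras along flat maps with dense image. Its co-admissible modules form a full abelian subcategory $\mathcal{C}(\mathscr{E})$ of all modules, containing the finitely presented ones. The functor $M\mapsto (M_n)=(E_n\otimes_{\mathscr{E}}M)$ is an exact equivalence from $\mathcal{C}(\mathscr{E})$ to compatible systems of finitely generated modules, and we have $M=\varprojlim M_n$ and $\varprojlim^1M_n=0$.

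A continuous map $\mathscr{E}\rightarrow\mathscr{E}'=\varprojlim E'_n$ of Fréchet-Stein algebras gives a right exact and transitive base change functor $M\mapsto \varprojlim E_n'\otimes_{\mathscr{E}}M$ on co-admissible modules. As in \cite[Section 7]{AW}, the map is called $c$-flat if this functor is exact, and $c$-faithfully flat if it is also faithful.

\section{Localization of Banach algebras}\label{section Banach}
This chapter contains the analytic input for Theorem \ref{intro 3}. We introduce a class of noetherian Banach algebras, and study their Laurent localizations at elements with small commutators.

\subsection{Models}
\begin{defi}
A model is an $\R$-flat, $\pi$-adically complete $\R$-algebra $\Lambda$ such that $\Lambda/\pi\Lambda$ is a finite module over a finitely generated central $\R$-subalgebra. We regard $\Lambda_K$ as a Banach algebra with the gauge norm of $\Lambda$.
\end{defi}

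We need the following special case of \cite[I, Théorème 3.4.6]{RG}. See also \cite[Theorem 4.1.1, Corollary 4.1.2]{Ard}.
\begin{teo}[Raynaud-Gruson]\label{teo RG}
A finitely generated module over the polynomial ring $(\R/\pi)[z_1,\dots,z_l]$ which is flat over $\R/\pi$ is finitely presented.
\end{teo}

\begin{Lemma}\label{lemma noetherian}
Let $\Lambda$ be a model. Every submodule $N\subset\Lambda^k$ with $\R$-flat quotient is finitely generated. In particular, $\Lambda_K$ is two-sided noetherian.
\end{Lemma}
\begin{proof}
By flatness, $N/\pi N$ is the kernel of $(\Lambda/\pi)^k\rightarrow (\Lambda^k/N)/\pi$. Both terms are finite over a polynomial ring over $\R/\pi$, and the second is flat over $\R/\pi$. By Theorem \ref{teo RG}, $N/\pi N$ is finitely generated. Lifts of generators generate $N$, since $\Lambda$ is complete and $N$ is separated. For the last claim, take $N=I\cap\Lambda$ for a one-sided ideal $I\subset \Lambda_K$.
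\end{proof}

\subsection{Laurent localization}\label{section Laurent}
Let $\Lambda$ be a model and $E=\Lambda_K$. Let $f\in E$ be such that $\delta=[f,-]$ satisfies $\delta(\Lambda)\subset\pi\Lambda$. We do not assume that $f\in\Lambda$.

Consider the Ore extension $(\Lambda/\pi^k)[z;\delta]$, in which $za=az+\delta(a)$. As $[z,-]$ is nilpotent, the powers of $z$ form an Ore set. Inverting them, taking the limit over $k$ and inverting $\pi$, we obtain a Banach algebra:
\begin{equation*}
T^0=\Big\{\sum_{i\in\mathbb{Z}}z^ia_i \ \Big|\ a_i\in E,\ a_i\rightarrow 0 \textnormal{ as } |i|\rightarrow\infty\Big\},\qquad az^{-1}=\sum_{k\geq0}z^{-k-1}\delta^k(a).
\end{equation*}
The series supported in $i\geq0$, respectively $i\leq 0$, form subalgebras $T^+$ and $T^-$. In each of the three algebras, the series with coefficients in $\Lambda$ form a model, because $z$ is central modulo $\pi$. Put:
\begin{equation*}
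u_+=u_0=z-f,\qquad u_-=z^{-1}(z-f).
\end{equation*}
The element $z-f$ is central in $T^0$, and conjugation by $z^{\pm1}$ preserves $T^-$. So $u_*T^*$ is a two-sided ideal for $*\in\{+,-,0\}$, and it is closed by Lemma \ref{lemma noetherian}. We obtain noetherian Banach algebras:
\begin{equation*}
E^*=T^*/u_*T^*.
\end{equation*}
The map $E^-\rightarrow E^0$ has dense image, as this image contains $E$, $z^{-1}$ and $z=f$.

\begin{prop}\label{prop Laurent flat}
The algebras $E^+,E^-,E^0$ are flat over $E$ on both sides. For every $E$-module $M$, the modules $M^*=E^*\otimes_EM$ fit into an exact sequence:
\begin{equation}\label{equation Tate}
0\rightarrow M\rightarrow M^+\oplus M^-\rightarrow M^0\rightarrow 0.
\end{equation}
\end{prop}
\begin{proof}
Let $M$ be finitely generated. By the open mapping theorem, forming the space of null sequences in $M$ is an exact functor of $M$. Hence $T^*\otimes_EM$ is the space of series $\sum z^i\otimes m_i$ with $m_i\rightarrow0$ and the appropriate support, and $T^*$ is a flat right $E$-module.

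We claim that $z-f$ is injective on $T^0\otimes_EM$. An element of the kernel satisfies $m_{i-1}=fm_i$ for all $i\in\mathbb{Z}$. The submodule generated by all the $m_i$ is closed, and is generated by the $m_j$ with $j$ in a finite set $J$. By the open mapping theorem, $m_i=\sum_{j\in J}a_{i,j}m_j$ with $a_{i,j}\rightarrow 0$ as $i\rightarrow\infty$. For all $k\in\mathbb{Z}$ and $n\geq0$ we get:
\begin{equation*}
m_k=f^nm_{k+n}=\sum_{j\in J}\sum_{l=0}^n\binom{n}{l}\delta^{n-l}(a_{k+n,j})\,m_{j-l}.
\end{equation*}
As $\Vert\delta\Vert\leq1$ and the $m_i$ are bounded, the right hand side tends to zero with $n$. Thus $m_k=0$, which proves the claim.

It follows that $u_*$ is injective on $T^*\otimes_EM\subset T^0\otimes_EM$. Taking $M=E$, we see that $u_*:T^*\rightarrow T^*$ is a flat resolution of the right $E$-module $E^*$. For general finitely generated $M$ we then get $\Tor_1^E(E^*,M)=0$. This proves flatness.

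Finally, the sequence $0\rightarrow E\rightarrow T^+\oplus T^-\rightarrow T^0\rightarrow0$ is exact. The map $u_+T^+\oplus u_-T^-\rightarrow u_0T^0$ is bijective, since $T^0=T^+\oplus z^{-1}T^-$ and $z-f$ is injective. Passing to quotients gives (\ref{equation Tate}) for $M=E$. The general case follows because $E^0$ is flat.
\end{proof}

A \emph{gluing datum} is a triple of finitely generated $E^*$-modules $M^*$, together with isomorphisms $E^0\otimes_{E^\pm}M^\pm\cong M^0$.

\begin{prop}\label{prop Laurent gluing}
Base change is an equivalence from finitely generated $E$-modules to gluing data.
\end{prop}
\begin{proof}
Full faithfulness follows from (\ref{equation Tate}). For essential surjectivity, we first note that every square matrix $W$ over $E^0$ close enough to $1$ factors as $W_-^{-1}W_+$, with $W_\pm$ invertible over $E^\pm$. Indeed, $E^+\oplus E^-\rightarrow E^0$ is open, so $W-1=a_++a_-$ with $\Vert a_\pm\Vert=O(\Vert W-1\Vert)$. Then $(1-a_-)W(1-a_+)-1$ has norm $O(\Vert W-1\Vert^2)$, and we iterate.

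Next, let $M^\pm$ be finitely generated $E^\pm$-modules with linear maps to an $E^0$-module $M^0$, and assume only that each of the two images generates $M^0$. We claim that $M=M^+\times_{M^0}M^-$ generates both $M^+$ and $M^-$. Choose columns $v,w$ of generators of $M^+,M^-$. In $M^0$ we have $w=Pv$ and $v=Qw$ for matrices $P,Q$ over $E^0$. Choose $Q'$ over $E^-$ so close to $Q$ that $1+(Q'-Q)P=W_-^{-1}W_+$. Then $W_+v=W_-Q'w$ in $M^0$. Hence $x=(W_+v,W_-Q'w)$ is a column of elements of $M$ which generates $M^+$, and therefore $M^0$. The image in $M^0$ of any $m\in M^-$ can be written as $(a_++a_-)x$, with rows $a_\pm$ over $E^\pm$. Then $(a_+x,m-a_-x)\in M$, so $m$ lies in the $E^-$-span of $M$. This proves the claim.

Given a gluing datum, the claim provides compatible surjections $(E^*)^k\rightarrow M^*$. Let $N^*$ be their kernels. By right exactness, $N^+$ and $N^-$ each generate $N^0$. The module $N=N^+\times_{N^0}N^-$ lies in $E^k$ by (\ref{equation Tate}), and it generates $N^\pm$ by the claim. So the datum is the base change of $E^k/N$.
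\end{proof}

\section{Fréchet-Stein envelopes of filtered algebras}\label{section envelopes}
We now prove Theorem \ref{intro 3}. After setting up the class of algebras, we construct a Fréchet-Stein presentation of their envelopes, prove faithful flatness, and finish with descent.

\subsection{Almost central algebras}\label{section almost central}
Let $A$ be an affinoid $K$-algebra.
\begin{defi}
An almost central $A$-algebra is a $K$-algebra $H$ with an exhaustive algebra filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ and a $K$-algebra map $A\rightarrow F_0$, such that $A$ is central in $\gr H$, and $\gr H$ is a finite module over $A[\xi_1,\dots,\xi_s]$ for some central homogeneous elements $\xi_j$ of positive degree.

A seminorm on $H$ is admissible if it is submultiplicative and its pullback to $A$ is continuous. The envelope $\wideparen{H}$ is the separated completion of $H$ for all admissible seminorms.
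\end{defi}
Thus a homomorphism from $H$ to a Banach algebra extends continuously to $\wideparen{H}$ as soon as it is continuous on $A$.

Call an $A$-bimodule \emph{differential} if $K$ acts centrally and it has a finite filtration whose quotients are finite $A$-modules with equal left and right actions. The $F_i$ are differential, and so are tensor products over $A$ of differential bimodules.

\begin{Lemma}\label{lemma topology}
The left and right module structures of a differential bimodule $F$ define the same Banach topology. The products $F_i\times F_j\rightarrow F_{i+j}$ are continuous.
\end{Lemma}
\begin{proof}
Some power, say the $(i+1)$-st, of the kernel of $A\otimes_KA\rightarrow A$ kills $F$. So $F\mathfrak{m}^{n+i}\subset\mathfrak{m}^nF$ for each maximal ideal $\mathfrak{m}$. Hence the subspaces $\mathfrak{m}^nF$, which have finite codimension, are closed in both topologies. Their intersection over all $\mathfrak{m}$ and $n$ is zero, so the topologies agree by the closed graph theorem. For the products, use left generators of $F_i$ and right generators of $F_j$.
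\end{proof}

In particular, $F$ is a module over $P_A^i=(A\widehat{\otimes}_KA)/J^{i+1}$ for large $i$, where $J$ is the ideal of the diagonal. Let $A\rightarrow B$ be an étale map of affinoid algebras. Then $B\otimes_AP^i_A=P^i_B=P^i_A\otimes_AB$. Therefore:
\begin{equation*}
B\otimes_AF=P_B^i\otimes_{P_A^i}F=F\otimes_AB
\end{equation*}
is a differential $B$-bimodule. The same identity shows that a left $B$-linear and right $A$-linear map of differential $B$-bimodules is right $B$-linear. Applying this to the maps $(B\otimes_AF_i)\otimes_B(B\otimes_AF_j)=B\otimes_AF_i\otimes_AF_j\rightarrow B\otimes_AF_{i+j}$, we obtain the usual étale localization (\emph{cf.} \cite[Section 1]{BB}):

\begin{Lemma}\label{lemma etale extension}
There is a unique filtered algebra structure on $H_B=B\otimes_AH$ compatible with the left $B$-action and the right $H$-action, and such that $B$ is central in $\gr H_B$. We have $H_B=H\otimes_AB$ and $\gr H_B=B\otimes_A\gr H$, so $H_B$ is an almost central $B$-algebra.
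\end{Lemma}

\subsection{The Fréchet-Stein presentation}\label{section presentation}
Let $H$ be an almost central $A$-algebra. Let $\A\subset A$ be the image of $\R\langle x_1,\dots,x_l\rangle$ under a presentation of $A$. Choose lifts $y_j\in H$ of the $\xi_j$, and lifts $m_1=1,m_2,\dots,m_e$ of homogeneous generators $\overline{m}_k$ of $\gr H$ over $A[\xi]$. After multiplying $m_2,\dots,m_e$ by a power of $\pi$, we may assume:
\begin{equation*}
\overline{m}_k\overline{m}_l=\sum_{i}p_{kli}(\xi)\,\overline{m}_i,
\end{equation*}
where the $p_{kli}$ are homogeneous polynomials with coefficients in $\A$. By a \emph{generator} we mean one of the $y_j$ or $m_k$, with the degree of the element it lifts, or an element of $\A$, with degree zero. For a generator $x$ put $x^{(n)}=\pi^{n\deg x}x$. Let $\Lambda_n\subset H$ be the $\R$-subalgebra generated by all the $x^{(n)}$, and set:
\begin{equation*}
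E_n=(\widehat{\Lambda}_n)_K.
\end{equation*}
We have $\Lambda_{n+1}\subset\Lambda_n$ and $K\Lambda_n=H$. The generators of degree zero generate a subring $\A'\subset F_0$ which is finite over $\A$.

\begin{Lemma}\label{lemma cofinal}
We have $\wideparen{H}=\varprojlim E_n$.
\end{Lemma}
\begin{proof}
The gauge seminorm of $\Lambda_n$ is admissible. Conversely, an admissible seminorm $q$ is bounded on $\A'$ by some $C\geq1$. For large $n$ we have $q(x^{(n)})\leq C^{-1}$ for the finitely many generators of positive degree. The ring $\Lambda_n$ is spanned by words $a_0x_1^{(n)}a_1\cdots x_k^{(n)}a_k$ with $a_i\in\A'$ and $\deg x_i>0$. Hence $q\leq C$ on $\Lambda_n$.
\end{proof}

\begin{Lemma}\label{lemma estimate}
If $\Sigma\subset F_{i-1}$ is bounded, then $\pi^{ni}\Sigma\subset\pi\Lambda_{n+1}$ for all large $n$.
\end{Lemma}
\begin{proof}
The finitely many ordered monomials $y^\alpha m_k$ of degree at most $i-1$ generate $F_{i-1}$ over $A$. So $\pi^a\Sigma$ lies in their $\A$-span for some $a$, and then $\pi^{a+(n+1)(i-1)}\Sigma\subset\Lambda_{n+1}$. It suffices to take $n\geq a+i$.
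\end{proof}

\begin{teo}\label{teo FS}
For large $n$, the algebra $\widehat{\Lambda}_n$ is a model and $E_{n+1}\rightarrow E_n$ is flat on both sides. Hence $\wideparen{H}$ is a two-sided Fréchet-Stein algebra.
\end{teo}
\begin{proof}
By Lemmas \ref{lemma topology} and \ref{lemma estimate}, the following relations hold for all large $n$, all $x\in\A\cup\{y_1,\dots,y_s\}$ and all generators $x'$:
\begin{align}
[x^{(n)},x'^{(n)}]&\in\pi\Lambda_{n+1},\label{equation R1}\\
m_k^{(n)}m_l^{(n)}-\sum_ip_{kli}(y^{(n)})\,m_i^{(n)}&\in\pi\Lambda_{n+1}.\label{equation R2}
\end{align}
For $0\leq j\leq s$, let $\Lambda_{n,j}$ be generated by $\Lambda_{n+1}$ and $y_1^{(n)},\dots,y_j^{(n)}$, and put $E_{n,j}=(\widehat{\Lambda}_{n,j})_K$. By (\ref{equation R1}) and the Leibniz rule, $[x^{(n)},\Lambda_{n,j}]\subset\pi\Lambda_{n,j}$ for all $x$ as above. Thus $\A$, the $y_l^{(n)}$ with $l\leq j$, and the $y_l^{(n+1)}$ with $l>j$ generate a central subalgebra of $\Lambda_{n,j}/\pi$, of finite type over $\R$. By (\ref{equation R2}) for $n+1$, the $m_k^{(n+1)}$ generate $\Lambda_{n,j}/\pi$ as a module over it. So $\widehat{\Lambda}_{n,j}$ is a model. The case $j=0$ is the first assertion.

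For $j<s$, apply Section \ref{section Laurent} to $\widehat{\Lambda}_{n,j}$ and $f=y_{j+1}^{(n)}$. Sending $z$ to $f$ defines a continuous homomorphism $(E_{n,j})^+\rightarrow E_{n,j+1}$. Conversely, the map $H\rightarrow (E_{n,j})^+$ sends $\Lambda_{n,j+1}$ into the image of the model of $T^+$, which is bounded. It therefore extends to $E_{n,j+1}$. The two maps are mutually inverse, since $H$ has dense image on both sides. By Proposition \ref{prop Laurent flat}, each map in the following chain is flat:
\begin{equation*}
E_{n+1}=E_{n,0}\rightarrow E_{n,1}\rightarrow\cdots\rightarrow E_{n,s}.
\end{equation*}
It remains to see that $E_{n,s}=E_n$. The module $N=\sum_k\Lambda_{n,s}m_k^{(n)}$ contains $1$. By (\ref{equation R1}) and (\ref{equation R2}), it is stable under right multiplication by $x^{(n)}$ for every generator $x$. Hence $\Lambda_{n,s}\subset\Lambda_n\subset N\subset\pi^{-a}\Lambda_{n,s}$ with $a=\max_k\deg m_k$, and the two completions agree. The transition maps have dense image because their images contain that of $H$.
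\end{proof}

\subsection{Faithful flatness}
The same construction can be carried out in the Rees algebra of $H$. This shows that nothing is lost in passing to the envelope.

\begin{teo}\label{teo faithfully flat}
The map $H\rightarrow\wideparen{H}$ is faithfully flat on both sides. In particular, it is injective.
\end{teo}
\begin{proof}
Let $R=\bigoplus_iF_i\hbar^i\subset H[\hbar]$. As $\gr H$ is noetherian, so are $H$ and $R$. Let $\Lambda'\subset R$ be the $\R$-algebra generated by $\hbar$ and the elements $x^{(n)}\hbar^{\deg x}$, with $x$ a generator. For bounded $\Sigma\subset F_{i-1}$ and large $n$, the proof of Lemma \ref{lemma estimate} gives $\pi^{ni}\Sigma\hbar^i\subset\pi\Lambda'$. So the homogeneous versions of (\ref{equation R1}) and (\ref{equation R2}) hold modulo $\pi\Lambda'$, and we may fix $n$ such that $\widehat{\Lambda'}$ is a model.

The degree $i$ part of $\Lambda'$ is open in $F_i\hbar^i$, and it is bounded by Lemma \ref{lemma topology}. Hence the noetherian Banach algebra $E=(\widehat{\Lambda'})_K$ is a completed direct sum of the $F_i\hbar^i$. Let $k\geq n$ and $\lambda=\pi^{k-n}$. Setting $\hbar=\lambda$ identifies $R/(\hbar-\lambda)$ with $H$, and maps $\Lambda'$ onto $\Lambda_k$. As $(\hbar-\lambda)E$ is closed, we get $E/(\hbar-\lambda)=E_k$.

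Let $M$ be a finitely generated $H$-module. Let $N=\bigoplus N_i$ be the Rees module of a good filtration on $M$, and let $P_\bullet\rightarrow N$ be a resolution by finite graded free modules. The homogeneous components of a cycle of $E\otimes_RP_\bullet$ in positive homological degree are boundaries, and the boundaries form closed submodules. So $E\otimes_RP_\bullet$ resolves $\widetilde{N}=E\otimes_RN$. Closedness also gives $N\subset\widetilde{N}\subset\prod_iN_i$. Both $\hbar$ and $\hbar-\lambda$ are injective on this product. It follows that $P_\bullet/(\hbar-\lambda)$ is a free resolution of $M$ which stays exact after applying $E_k\otimes_H-$. Thus $E_k$ is flat over $H$, and $E_k\otimes_HM=\widetilde{N}/(\hbar-\lambda)\widetilde{N}$.

Assume $M\neq0$. Then $\hbar$ is not surjective on $\widetilde{N}$, as one sees in the lowest degree. It is injective with closed image, so $\Vert\hbar v\Vert\geq\kappa\Vert v\Vert$ for some $\kappa>0$. If $|\lambda|<\kappa$, then $\hbar-\lambda$ satisfies the same bound. If it were surjective, then $\hbar=(\hbar-\lambda)(1+\lambda(\hbar-\lambda)^{-1})$ would be invertible. So $E_k\otimes_HM\neq0$ for large $k$. The theorem follows, because $\wideparen{H}\otimes_HM$ is finitely presented, and is therefore the co-admissible module given by the system $(E_k\otimes_HM)_k$.
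\end{proof}

\subsection{\texorpdfstring{Étale}{Etale} descent}
Put $S=\Sp(A)$. For $Y=\Sp(B)$ étale over $S$, let $\wideparen{H}(Y)$ be the envelope of $H_B$. This is a presheaf of Fréchet-Stein algebras on the affinoid objects of $S_{\et}$. We write $M_Y$ for the base change of $M\in\mathcal{C}(\wideparen{H})$ to $\wideparen{H}(Y)$.

Call a covering of an affinoid space $Y$ \emph{elementary} if it is either a Laurent covering $\{Y(f),Y(1/f)\}$ or a single surjective finite étale map. Elementary coverings are stable under base change. We use the following result. See \cite[Proposition 3.1.4 and the proof of Proposition 3.2.2]{dJvdP}, or \cite[Propositions 2.4.20 and 8.2.20]{KL} and \cite[Lemma 2.2.8]{Huber}.

\begin{prop}\label{prop devissage}
Let $Y$ be an affinoid space.
\begin{enumerate}[label=(\roman*)]
\item Every étale covering of $Y$ is refined by a covering obtained by composing finitely many elementary coverings.
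\item Every affinoid space étale over $Y$ has a finite covering by affinoid subdomains whose maps to $Y$ are composites of finite étale maps and inclusions of the form $Z(f)\subset Z$ or $Z(1/f)\subset Z$.
\end{enumerate}
\end{prop}

\begin{Lemma}\label{lemma descent Laurent}
Let $f\in A$. Base change to $S(f)$ and to $S(1/f)$ is exact. For the covering $\{S(f),S(1/f)\}$, co-admissible modules satisfy effective descent and have exact augmented \v{C}ech complexes.
\end{Lemma}
\begin{proof}
Let $B^+,B^-,B^0$ be the algebras of $S(f)$, $S(1/f)$ and their intersection. Let $\A^*\subset B^*$ be the images of $\A\langle z\rangle$, $\A\langle z^{-1}\rangle$ and $\A\langle z^{\pm1}\rangle$ under $z\mapsto f$. Apply Section \ref{section presentation} to $H_{B^*}$, using $\A^*$ and the same $y_j,m_k$, and call the resulting Banach algebras $E_n(B^*)$. On the other hand, Lemma \ref{lemma estimate} gives $[f,\Lambda_n]\subset\pi\Lambda_n$ for large $n$, so that $(E_n)^*$ is defined. We claim that $(E_n)^*=E_n(B^*)$.

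Sending $z$ to $f$ gives a continuous homomorphism $(E_n)^*\rightarrow E_n(B^*)$. For the inverse, note that $z$ commutes with $A$, so there is a continuous homomorphism $B^*\rightarrow (E_n)^*$. The map $H_{B^*}\rightarrow (E_n)^*$ given by $b\otimes h\mapsto bh$ is left $B^*$-linear and right $H$-linear. When $f$ is invertible in $B^*$, it therefore commutes with right multiplication by $f^{-1}$. By density and Lemma \ref{lemma topology}, it is right $B^*$-linear, and hence multiplicative. It sends $\A^*$ and $\Lambda_n$ into the image of the model of $T^*$, so it extends to $E_n(B^*)$. The two maps are mutually inverse by density.

Now apply Propositions \ref{prop Laurent flat} and \ref{prop Laurent gluing} for each large $n$. The first gives exactness of base change. It also gives exactness of the \v{C}ech complex, since $\varprojlim^1M_n=0$. The second glues a descent datum to finitely generated $E_n$-modules $M_n$. Its full faithfulness provides the isomorphisms $E_n\otimes_{E_{n+1}}M_{n+1}\cong M_n$, as well as the descent of morphisms.
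\end{proof}

\begin{Lemma}\label{lemma descent finite}
Let $Y=\Sp(B)\rightarrow S$ be finite étale. Then $M_Y=B\otimes_AM$ for all $M\in\mathcal{C}(\wideparen{H})$, so base change is exact. If $Y\rightarrow S$ is surjective, then co-admissible modules satisfy effective descent along it and have exact augmented \v{C}ech complexes.
\end{Lemma}
\begin{proof}
The module $B$ is finite projective over $A$. So $H_B\otimes_HE_n=B\otimes_AE_n$ is a finite projective right $E_n$-module. Left multiplication maps $H_B$ to its Banach algebra of endomorphisms. This map is continuous on $A$, and hence on the finite $A$-module $B$, so it extends to $\wideparen{H}(Y)$. Evaluating at $1\otimes1$ and passing to the limit gives a continuous map $\wideparen{H}(Y)\rightarrow B\otimes_A\wideparen{H}$. It is inverse to the multiplication map, because $H_B$ is dense on both sides.

Thus the towers $(B\otimes_AE_n)_n$ and $(E_n(B))_n$, where the second is a presentation of $\wideparen{H}(Y)$, consist of the completions of a single Fréchet right $\wideparen{H}$-module for two cofinal families of seminorms. They are therefore pro-isomorphic, and:
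\begin{equation*}
M_Y=\varprojlim B\otimes_AE_n\otimes_{\wideparen{H}}M=B\otimes_AM.
\end{equation*}
If $B$ is faithfully flat, the augmented \v{C}ech complex is now the exact Amitsur complex of the $A$-module $M$. This also gives the descent of morphisms.

By symmetry, $\wideparen{H}(Y)=\wideparen{H}\otimes_AB$ is a finite projective left $\wideparen{H}$-module. By \cite[Lemma 3.8]{ST}, restriction of scalars along a continuous map of Fréchet-Stein algebras preserves co-admissibility when the target is a co-admissible module over the source. This applies to $Y$ and to $Y\times_SY$. Let $N\in\mathcal{C}(\wideparen{H}(Y))$ carry a descent datum. Its module of invariants $M$ is the kernel of a map of co-admissible $\wideparen{H}$-modules, so it is co-admissible. The map $M_Y=B\otimes_AM\rightarrow N$ is bijective by ordinary faithfully flat descent.
\end{proof}

\begin{teo}\label{teo descent}
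Let $H$ be an almost central $A$-algebra and $S=\Sp(A)$.
\begin{enumerate}[label=(\roman*)]
\item The categories $\mathcal{C}(\wideparen{H}(Y))$ form a stack on the affinoid objects of $S_{\et}$.
\item For $M\in\mathcal{C}(\wideparen{H})$, the rule $Y\mapsto M_Y$ defines a sheaf $\Loc(M)$ on $S_{\et}$. Its higher cohomology on affinoid objects vanishes, as does its higher \v{C}ech cohomology for their affinoid coverings.
\item For every map $Y'\rightarrow Y$ of affinoid objects, $\wideparen{H}(Y)\rightarrow\wideparen{H}(Y')$ is $c$-flat. It is $c$-faithfully flat if $Y'\rightarrow Y$ is surjective.
\item The functor $\Loc$ is fully faithful. Its essential image consists of the $\Loc(\wideparen{H})$-modules whose restrictions to the members of some affinoid étale covering are localizations of co-admissible modules.
\end{enumerate}
\end{teo}
\begin{proof}
The two lemmas apply over every affinoid object, by Lemma \ref{lemma etale extension}. So effective descent and the sheaf axiom hold for all elementary coverings and their base changes. Both properties pass to composites of such coverings, and then to coverings refined by these composites. Hence (i) and the first part of (ii) follow from Proposition \ref{prop devissage}(i).

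Let $q\geq1$, and assume that $\operatorname{H}^i(Y,\Loc(M))=0$ for $0<i<q$ and all affinoid $Y$. For an elementary covering $\{Y_j\rightarrow Y\}$, the two lemmas and the \v{C}ech spectral sequence show that the following map is injective:
\begin{equation*}
\operatorname{H}^q(Y,\Loc(M))\rightarrow\prod_j\operatorname{H}^q(Y_j,\Loc(M)).
\end{equation*}
Every class vanishes on some covering, hence on a composite of elementary coverings. So every class is zero. The \v{C}ech statement follows by Leray's theorem.

For (iii), we may take $Y=S$. Choose a covering $\{Y_j'\}$ of $Y'$ as in Proposition \ref{prop devissage}(ii). If $M\rightarrow N$ is injective, then so is each $M_{Y'_j}\rightarrow N_{Y_j'}$, by the two lemmas. By (ii), $M_{Y'}\rightarrow N_{Y'}$ is injective. If $Y'\rightarrow S$ is surjective, then $M$ embeds in $M_{Y'}$ by (ii), which gives faithfulness.

For (iv), a module map $M_Y\rightarrow N_Y$ is determined by its restriction to the image of $M$, since $M$ generates each Banach level of $M_Y$. So $\Loc$ is fully faithful. A sheaf which is locally a localization gives a descent datum, and this datum is effective by (i).
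\end{proof}

\section{\texorpdfstring{$p$}{p}-adic Cherednik algebras}\label{section Cherednik}
We now apply the previous chapter to Cherednik algebras, and then study their completions along subdomains. From here on $K$ has characteristic zero, and $X$ is a smooth affinoid space with an action of a finite group $G$. Treating each dimension separately, we assume that $X$ has pure dimension $d$. Put $T=\mathcal{T}_{X/K}(X)$ and $A=\OX(X)^G$. Then $X\rightarrow X/G=\Sp(A)$ is finite, and the $G$-stable affinoid subdomains of $X$ are the preimages of the affinoid subdomains of $X/G$ (\emph{cf.} \cite{Hansen}).

\subsection{Cherednik algebras are almost central}
We recall the definitions of \cite{Eti} and \cite[Section 3.1]{PV}. A reflection hypersurface is a pair $(Z,g)$, where $Z$ is a connected component of codimension one of the smooth subspace $X^g$. The element $g$ acts on the conormal bundle of $Z$ by a root of unity $\lambda_{Z,g}\in\OX(Z)$ different from $1$. A reflection function is a conjugation invariant $K$-valued function $c$ on these pairs. The residue map $\xi_Z:\mathcal{T}_{X/K}\rightarrow\OX_X(Z)/\OX_X$ sends $v$ to $v(f)/f$, where $f$ is a local equation of $Z$.

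Fix $c$, a scalar $t\in K$ and a $G$-invariant closed $2$-form $\omega$. Let $\D(X)$ be generated by $\OX(X)$ and elements $\ell_v$, left $\OX(X)$-linear in $v\in T$, with relations:
\begin{equation*}
[\ell_v,f]=tv(f),\qquad[\ell_v,\ell_w]=t\ell_{[v,w]}+t\omega(v,w).
\end{equation*}
This is the algebra of twisted differential operators $\D_{\omega/t}(X)$ if $t\neq0$, and it is $\Sym T$ if $t=0$. In both cases $\gr\D(X)=\Sym T$, and $G$ acts by $g(\ell_v)=\ell_{g(v)}$. Let $Q$ be the total ring of fractions of $\OX(X)$.

\begin{defi}
A Dunkl-Opdam operator for $v\in T$ is an element:
\begin{equation*}
D_v=\ell_v+\sum_{(Z,g)}a_{Z,g}(v)(g-1)\in G\ltimes \big(Q\otimes_{\OX(X)}\D(X)\big),
\end{equation*}
where $a_{Z,g}(v)\in\Gamma(X,\OX_X(Z))$ lifts $2c(Z,g)(1-\lambda_{Z,g})^{-1}\xi_Z(v)$. The Cherednik algebra $H=H(X)$ is generated by $F_0=G\ltimes\OX(X)$ and the $D_v$. We filter it by $F_1=F_0+\sum_vD_vF_0$ and $F_n=F_1^n$.
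\end{defi}

The following PBW Theorem is due to Etingof in the algebraic setting \cite[Theorem 2.17]{Eti}. We include a proof in the present generality.

\begin{prop}\label{prop PBW}
We have $\gr H=G\ltimes\Sym T$, and $H$ is an almost central $A$-algebra. If $Y=\Sp(B)\rightarrow X/G$ is étale, then $H(X_Y)=H_B$, where the parameters on $X_Y$ are obtained by pullback.
\end{prop}
\begin{proof}
Modulo $F_0$, the operator $D_v$ is independent of the lifts, is $\OX(X)$-linear in $v$, and satisfies $gD_vg^{-1}\equiv D_{g(v)}$. Also $[D_v,f]\in F_0$, because $g(f)-f$ vanishes on $Z$. Thus $F_1$ is an $F_0$-bimodule, and the principal symbol identifies $F_1/F_0$ with $\bigoplus_gTg$. In particular, $F_1$ is a finite projective left $\OX(X)$-module, and $Q\otimes F_1$ consists of all operators of order at most one.

We claim that $[D_v,D_w]\in F_1$. Its class $\kappa(v,w)$ in $(Q/\OX(X))\otimes F_1$ is independent of the lifts and is $\OX(X)$-bilinear. Its formation commutes with finite extensions of $K$ and with restriction to $G$-stable affinoid subdomains. As $X$ is normal and $F_1$ is projective, the support of $\kappa(v,w)$ is a union of reflection hypersurfaces. So it suffices to show that $\kappa$ vanishes near one point $x$ of each such hypersurface $Z$.

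Choose $x\in Z$ outside all components of fixed loci which do not contain $Z$, and extend $K$ so that $x$ is rational. Linearizing the action of the stabilizer $G_x$, we find a $G_x$-stable polydisc around $x$, disjoint from its other translates, with coordinates such that $Z=\{z_1=0\}$ and $z_2,\dots,z_d$ are $G_x$-invariant. Replace $X$ by the union of the translates, and extend functions and vector fields on the polydisc by zero. We may then take:
\begin{equation*}
D_{\partial_1}=\ell_{\partial_1}+z_1^{-1}\sum_{g\in G_x}c_g(g-1),\qquad D_{\partial_j}=\ell_{\partial_j}\quad(j>1),
\end{equation*}
with constants $c_g\in K$. Thus $[D_{\partial_i},D_{\partial_j}]=t\omega(\partial_i,\partial_j)\in F_0$, which proves the claim.

It follows that $\gr H$ is a quotient of $G\ltimes\Sym T$. The quotient map is injective, as its composite with the principal symbol is. By Noether's theorem, the central subalgebra $(\Sym T)^G$ is finitely generated over its degree zero part $A$, and $\gr H$ is finite over it. So $H$ is almost central.

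Finally, $(X_Y)^g=X^g\times_XX_Y$, and residue maps commute with étale pullback. So Dunkl-Opdam operators pull back to Dunkl-Opdam operators modulo $F_0$, and we get a filtered homomorphism $H\rightarrow H(X_Y)$. The induced map $B\otimes_AH\rightarrow H(X_Y)$ is bijective on associated graded modules. It is an algebra isomorphism by the uniqueness in Lemma \ref{lemma etale extension}.
\end{proof}

\begin{defi}
The $p$-adic Cherednik algebra $\HH(X)$ is the envelope of $H(X)$. For a $G$-stable affinoid subdomain $U\subset X$, we let $\HH(X)_U$ be the closure of the image of $H(X)$ in $\HH(U)$.
\end{defi}

As $\OX(X)$ is finite over $A$, a submultiplicative seminorm is continuous on one if and only if it is continuous on the other. If $U$ avoids the reflection hypersurfaces, then $H(U)=G\ltimes\D(U)$. Every admissible seminorm on $\D(U)$ is dominated by a $G$-invariant one, which extends to the skew group algebra. So for $t\neq0$ we have $\HH(U)=G\ltimes\wideparen{\D}_{\omega/t}(U)$, and $\HH(X)_U$ is the algebra $\HH_{t,c,\omega}(X,G)_U$ of \cite{PV}.

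\begin{teo}\label{teo Cherednik}
The algebra $\HH(X)$ is two-sided Fréchet-Stein, and faithfully flat over $H(X)$ on both sides. Theorem \ref{teo descent} holds for $Y\mapsto\HH(X_Y)$ on $(X/G)_{\et}$.
\end{teo}
\begin{proof}
By Proposition \ref{prop PBW}, we may apply Theorems \ref{teo FS}, \ref{teo faithfully flat} and \ref{teo descent}.
\end{proof}

\begin{obs}
Let $X'$ be a smooth rigid space with an admissible covering by $G$-stable affinoid spaces, equipped with a sheaf of Cherednik algebras. The affinoid objects form a basis of $(X'/G)_{\et}$. So Theorem \ref{teo Cherednik} gives a sheaf $\HH$ on this site, and an abelian category of co-admissible $\HH$-modules. Co-admissibility can be tested on one étale covering, and then holds on every affinoid object.
\end{obs}

\subsection{Pointwise norms}
We next describe the topology of $\HH(X)$ explicitly when $X$ is small. This is a quantitative form of the integral PBW Theorem of \cite[Section 4.3]{PV}. In this section and the next, points are classical points.

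\begin{defi}
A stable frame on $X$ is a basis $v_1,\dots,v_d$ of $T$ whose span over the ring $\OX(X)^\circ$ of power-bounded functions is $G$-stable.
\end{defi}

Given a stable frame, choose lifts $D_a\in F_1$ of the $v_a$. Let $\sigma:\gr H\rightarrow H$ be the left $\OX(X)$-linear bijection sending $v^\alpha g$ to $D_1^{\alpha_1}\cdots D_d^{\alpha_d}g$. For $s=\sum f_{\alpha,g}v^\alpha g$, $x\in X$ and $r\geq1$, put:
\begin{equation*}
|\sigma(s)|_{x,r}=|s|_{x,r}=\max_{\alpha,g}|f_{\alpha,g}(x)|\,r^{|\alpha|},\qquad|\cdot|_r=\sup_{x\in X}|\cdot|_{x,r}.
\end{equation*}
On $\gr H$ these seminorms depend only on the $\OX(X)^\circ$-span of the frame, and $|\cdot|_r$ is submultiplicative. Recall that the supremum norm defines the Banach topology of a reduced affinoid algebra \cite[Theorem 6.2.4/1]{BGR}.

\begin{Lemma}\label{lemma local norms}
Let $\sigma,\sigma'$ arise from two stable frames with the same $\OX(X)^\circ$-span, and from any lifts. There is a constant $C\geq1$ with the following properties:
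\begin{enumerate}[label=(\roman*)]
\item The norms $|\cdot|_r$ on $H$ with $r>C$ are admissible, and they define the topology of $\HH(X)$.
\item For $r>C$, $s\in\gr H$ and $x\in X$, we have $|\sigma'(s)-\sigma(s)|_{x,r}\leq Cr^{-1}|s|_{x,r}$. In particular, $\sigma$ and $\sigma'$ define the same seminorms $|\cdot|_{x,r}$ on $H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $\lambda\in K^*$, put $\Delta_a=\lambda D_a$, and let $L_n$ be the left $\OX(X)^\circ$-span of the ordered monomials $\Delta^\alpha g$ with $|\alpha|\leq n$. By stability and Lemma \ref{lemma topology}, we can take $|\lambda|\leq1$ so small that:
\begin{equation*}
[\Delta_a,\OX(X)^\circ]\subset L_0,\qquad g\Delta_a\in L_1,\qquad[\Delta_a,\Delta_b]\in L_1,\qquad\lambda D'_a\in L_1,
\end{equation*}
where the $D_a'$ are the lifts of the second frame $v'_a$. Consider a product of elements of $L_0$ and of $n$ factors $\Delta_a$. Modulo products with fewer such factors, we can move the group elements to the right, move the functions to the left, and order the $\Delta_a$. By induction the product lies in $L_n$. So $L_iL_j\subset L_{i+j}$.

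Put $C=|\pi^2\lambda|^{-1}$ and let $r>C$. Then $|\cdot|_r\leq(|\lambda|r)^n$ on $L_n$. Let $s=f\lambda^iv^\alpha g$ and $s'=f'\lambda^jv^\beta g'$, where $i=|\alpha|$, $j=|\beta|$, and $f,f'$ are scaled to have supremum norm between $|\pi|$ and $1$. Then $\sigma(s)\sigma(s')-\sigma(ss')$ lies in $L_{i+j}\cap F_{i+j-1}=L_{i+j-1}$. Its norm is therefore at most $Cr^{-1}|s|_r|s'|_r$. Hence $|\cdot|_r$ is submultiplicative on $H$, and so it is admissible. An admissible seminorm $q$ is bounded by a multiple of $|\cdot|_r$ once $r\geq\max_aq(D_a)$. This proves (i).

Similarly, $\sigma'-\sigma$ sends $\lambda^{|\alpha|}v'^\alpha g$ into $L_{|\alpha|}\cap F_{|\alpha|-1}=L_{|\alpha|-1}$. Claim (ii) follows by $\OX(X)$-linearity.
\end{proof}

\subsection{Global linear forms}
We return to a general $X$, which need not have a stable frame. Suppose that $X$ is covered by finitely many $G$-stable affinoid subdomains $X_i$ with stable frames, and that on each $X_{ij}=X_i\cap X_j$ the two frames have the same $\OX(X_{ij})^\circ$-span. We call this a \emph{stable atlas}. Declaring the monomials in the frames orthonormal gives norms $|\cdot|_x$ on the fibers of $\mathcal{S}^n=\Sym^n\mathcal{T}_{X/K}$. For a section or \v{C}ech cochain of the dual bundle $(\mathcal{S}^n)^\vee$, let $\Vert\cdot\Vert$ be the supremum of the dual norms.

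\begin{prop}\label{prop atlas}
There are a stable atlas and a constant $C_1\geq1$ such that the following hold for all $n\geq0$:
\begin{enumerate}[label=(\roman*)]
\item Every \v{C}ech $1$-cocycle $\gamma$ of $(\mathcal{S}^n)^\vee$ is the coboundary of a cochain $\beta$ with $\Vert\beta\Vert\leq C_1\Vert\gamma\Vert$.
\item For every $x\in X$ and every $s$ in the fiber of $\mathcal{S}^n$ at $x$, there is a global section $\mu$ of $(\mathcal{S}^n)^\vee$ with $\Vert\mu\Vert\leq1$ and $|\mu(s)|=|s|_x$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the atlas.} Choose a $G$-stable affine formal model $\mathcal{B}\subset\OX(X)$, and a $G$-stable finitely generated $\mathcal{B}$-module $L\subset T$ spanning $T$. By Lemma \ref{lemma noetherian}, $L$ is finitely presented. Its $d$-th Fitting ideal $I$ is finitely generated and $G$-stable, and contains a power of $\pi$. Let $\mathfrak{X}$ be the blow-up of the scheme $\Spec(\mathcal{B})$ in $I$. It is $\R$-flat, carries an action of $G$, and has generic fiber $\Spec\OX(X)$. The pullback of $L$ modulo torsion is a vector bundle $\mathcal{L}$ on $\mathfrak{X}$, by \cite[I, Section 5.4]{RG}. The line bundle $\mathcal{I}=I\OX_{\mathfrak{X}}$ is ample and globally generated, and it equals the structure sheaf on the generic fiber. Both bundles are $G$-equivariant.

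By ampleness, each $G$-orbit in $\mathfrak{X}$ lies in an affine open subset, which we can shrink so that $\mathcal{L}$ and $\mathcal{I}$ are free on it. Intersecting translates, we get a covering by $G$-stable affine opens $\mathfrak{X}_1,\dots,\mathfrak{X}_N$ on which both bundles are free. Let $X_i$ be the rigid generic fiber of the completion of $\mathfrak{X}_i$. For any integer $m$, bases of $\mathcal{L}\otimes\mathcal{I}^{-m}$ on the $\mathfrak{X}_i$ form a stable atlas. For a vector bundle $\mathcal{E}$, write $\Gamma^n\mathcal{E}=(\Sym^n\mathcal{E}^\vee)^\vee$. The duals of the monomials of degree $n$ in the frames are then local bases of:
\begin{equation*}
\mathcal{G}_n=\Gamma^n(\mathcal{L}^\vee)\otimes\mathcal{I}^{mn}.
\end{equation*}

\emph{Step 2: Serre vanishing.} There is $k_0\geq0$ with $\operatorname{H}^q(\mathfrak{X},\mathcal{I}^k)=0$ for all $q>0$ and $k\geq k_0$. Although $\mathcal{B}$ need not be noetherian, the usual proof applies once we know that $\bigoplus_kI^k$ has a resolution by finite graded free modules over a polynomial ring $\mathcal{B}[z_0,\dots,z_l]$. To see this, consider the kernel of a surjection from a finite graded free module onto an $\R$-flat graded module. It is finitely generated modulo $\pi$ by Theorem \ref{teo RG}. Homogeneous lifts of generators generate it, because each graded piece of the polynomial ring is $\pi$-adically complete. The kernel is again $\R$-flat, so we can iterate.

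\emph{Step 3: the choice of $m$.} We claim that for suitable $m$, all the $\mathcal{G}_n$ with $n\geq1$ are globally generated and have no higher cohomology. Choose a resolution $P_\bullet\rightarrow\mathcal{L}^\vee$ whose terms are finite sums of powers of $\mathcal{I}$. Let $V_\bullet$ be the simplicial vector bundle attached to $P_\bullet$ by the Dold-Kan correspondence \cite[Section 8.4]{Weibel}. Each $V_q$ is a finite sum of copies of $P_0,\dots,P_q$. On affine opens $P_\bullet\rightarrow\mathcal{L}^\vee$ is a chain homotopy equivalence, so $V_\bullet\rightarrow\mathcal{L}^\vee$ is a simplicial homotopy equivalence there. Any functor preserves simplicial homotopies. Hence, as in the Dold-Puppe construction of derived functors, the complex $\Gamma^n(V_\bullet)\otimes\mathcal{I}^{mn}$ resolves $\mathcal{G}_n$.

Choose $a$ such that the exponents of $\mathcal{I}$ in $V_0,\dots,V_N$ are at least $-a$, and put $m=a+k_0$. For $q\leq N$ and $n\geq1$, the bundle $\Gamma^n(V_q)\otimes\mathcal{I}^{mn}$ is a sum of powers $\mathcal{I}^k$ with $k\geq nk_0\geq k_0$. It is thus acyclic and globally generated. Quasi-coherent cohomology on $\mathfrak{X}$ vanishes in degrees at least $N$, so the claim follows by dimension shifting.

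\emph{Step 4: conclusion.} For $n\geq1$, the augmented \v{C}ech complex of $\mathcal{G}_n$ is an exact complex of $\R$-flat modules. So its $\pi$-adic completion is exact. A cochain of the completed complex is a cochain of $(\mathcal{S}^n)^\vee$ whose coefficients in the dual monomial bases lie in the completed coordinate rings of the $\mathfrak{X}_i$ or of their intersections. These rings are open subrings of the corresponding rings of power-bounded functions, and they do not depend on $n$. This gives (i) with a uniform constant. For $n=0$, use Tate acyclicity and the open mapping theorem.

Global sections of $\mathcal{G}_n$ have norm at most $1$. On $\mathfrak{X}_i$, each dual monomial is an $\OX(\mathfrak{X}_i)$-linear combination of them. Applying this to a dual monomial on which $|s|_x$ is attained gives (ii).
\end{proof}

Fix such an atlas, and maps $\sigma_i:\gr H(X_i)\rightarrow H(X_i)$ as above. Let $C$ be a constant for which Lemma \ref{lemma local norms} holds on all the $X_{ij}$. For $r>C$, $h\in H$ and $x\in X$, the number $|h|_{x,r}$ does not depend on the chart containing $x$.

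\begin{prop}\label{prop linear forms}
Let $r\in|K^*|$ with $r>CC_1$. For every $h\in H$ and $x\in X$, there is a left $\OX(X)$-linear map $\varphi:H\rightarrow\OX(X)$ such that:
\begin{equation*}
|\varphi(h)(x)|=|h|_{x,r},\qquad|\varphi(h')(y)|\leq|h'|_{y,r}\quad\textnormal{for all }h'\in H,\ y\in X.
\end{equation*}
There is also a map satisfying these inequalities with $\varphi(1)=1$.
\end{prop}
\begin{proof}
Let $W$ be one of the $X_i$ or $X_{ij}$. For an $\OX(W)$-linear form $\psi$ on $H(W)$ or on $\gr H(W)$, let $\Vert\psi\Vert$ be the least constant with $|\psi(h')(y)|\leq\Vert\psi\Vert\,|h'|_{y,r}$ for all $h'$ and $y$. We have $\gr_nH=\bigoplus_g(\Sym^nT)g$, with norms scaled by $r^n\in|K^*|$. So Proposition \ref{prop atlas} applies to forms on $\gr_nH$. Put $\varepsilon=C/r$, so that $C_1\varepsilon<1$. By Lemma \ref{lemma local norms}(ii), the map $\sigma_j^{-1}-\sigma_i^{-1}=\sigma_j^{-1}(\sigma_i-\sigma_j)\sigma_i^{-1}$ has pointwise norm at most $\varepsilon$ on $X_{ij}$.

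Say $x\in X_1$. By Proposition \ref{prop atlas}(ii), there is a global form $\mu$ on $\gr H$, supported in a single degree, with $\Vert\mu\Vert\leq1$ and $|\mu(\sigma_1^{-1}h)(x)|=|h|_{x,r}$. The forms $\mu_i=\mu\sigma_i^{-1}$ on $H(X_i)$ define a cocycle $\gamma^0_{ij}=\mu_j-\mu_i$ of norm at most $\varepsilon$. We correct them one degree at a time.

Assume that $\gamma^n$ is a cocycle of norm at most $\varepsilon$ which vanishes on $F_{n-1}$. It induces a cocycle $\overline{\gamma}$ of forms on $\gr_nH$, of norm at most $\varepsilon$. By Proposition \ref{prop atlas}(i), $\overline{\gamma}_{ij}=\beta_j-\beta_i$ with $\Vert\beta\Vert\leq C_1\Vert\overline{\gamma}\Vert\leq C_1\varepsilon$. Extend $\overline{\gamma}$ and $\beta$ by zero to $\gr H$, and put $b_i^n=\beta_i\sigma_i^{-1}$. These forms vanish on $F_{n-1}$, and:
\begin{equation*}
b_j^n-b_i^n=\overline{\gamma}_{ij}\sigma_i^{-1}+\beta_j(\sigma_j^{-1}-\sigma_i^{-1})
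\end{equation*}
has norm at most $\max(\varepsilon,C_1\varepsilon^2)=\varepsilon$. So $\gamma^{n+1}_{ij}=\gamma^n_{ij}-(b^n_j-b^n_i)$ is a cocycle of norm at most $\varepsilon$, and it vanishes on $F_n$.

The sum $b_i=\sum_nb_i^n$ is finite on each step of the filtration. It satisfies $b_j-b_i=\gamma^0_{ij}$ and $\Vert b_i\Vert\leq C_1\varepsilon<1$. Hence the forms $\mu_i-b_i$ glue to a map $\varphi$ with the required properties. For the last claim, start from the form $\mu$ which takes the coefficient of $1\in G$ in degree zero. All the $\sigma_i$ are the identity in degree zero, so $b^0=0$ and $\varphi(1)=1$.
\end{proof}

\subsection{Dependence on the subdomain}
The linear forms just constructed transfer the maximum principle from functions to the Cherednik algebra.

\begin{teo}\label{teo hull}
For $G$-stable affinoid subdomains $U,V\subset X$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
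\item The identity of $H(X)$ induces a continuous map $\HH(X)_V\rightarrow\HH(X)_U$.
\item We have $|f|_U\leq|f|_V$ for all $f\in\OX(X)$.
\end{enumerate}
In particular, $\HH(X)_U$ and $\HH(X)_V$ are the same completion of $H(X)$ if and only if $U$ and $V$ have the same holomorphic hull.
\end{teo}
\begin{proof}
By Theorem \ref{teo Cherednik}, the map $\HH(U)\rightarrow\prod_i\HH(U\cap X_i)$ is an equalizer of continuous maps of Fréchet spaces. By the open mapping theorem, it is a topological embedding. Each $U\cap X_i$ has a stable frame. By Lemma \ref{lemma local norms}(i), $\HH(X)_U$ is therefore the separated completion of $H$ for the seminorms:
\begin{equation*}
|h|_{U,r}=\sup_{x\in U}|h|_{x,r},\qquad r\in|K^*|,\quad r>CC_1.
\end{equation*}
The same holds for $V$.

Assume (ii). For $h\in H$ and $x\in U$, choose $\varphi$ as in Proposition \ref{prop linear forms}. Then:
\begin{equation*}
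|h|_{x,r}=|\varphi(h)(x)|\leq|\varphi(h)|_V\leq|h|_{V,r}.
\end{equation*}
Thus $|h|_{U,r}\leq|h|_{V,r}$, and (i) holds.

Conversely, $|f|_{U,r}=|f|_U$ for $f\in\OX(X)$. So (i) gives a constant $C'$ with $|f|_U\leq C'|f|_V$ for all $f$. Applying this to the powers of $f$ and taking roots gives (ii).
\end{proof}

\begin{coro}\label{coro Shilov}
The map $\HH(X)\rightarrow\HH(X)_U$ is an isomorphism if and only if $U$ contains the Shilov boundary of $X$.
\end{coro}
\begin{proof}
We have $\HH(X)=\HH(X)_X$, and a continuous bijection of Fréchet spaces is a homeomorphism. By Theorem \ref{teo hull}, the map is an isomorphism if and only if $|f|_U=|f|_X$ for all $f\in\OX(X)$. The Shilov boundary is the smallest closed subset of the Berkovich spectrum on which every $|f|$ attains its maximum \cite[Section 2.4]{Ber}, so the result follows.
\end{proof}

In particular, under the hypotheses of \cite{PV}, our algebra $\HH(X)$ is the $p$-adic Cherednik algebra defined there. We close with what the method gives for the remaining subdomains.

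\begin{coro}\label{coro Weierstrass}
Let $U\subset X$ be a $G$-stable affinoid subdomain.
\begin{enumerate}[label=(\roman*)]
\item Let $V\supset U$ be the preimage of a Weierstrass subdomain of $X/G$, and assume that $U$ contains the Shilov boundary of $V$. Then $\HH(X)_U=\HH(V)$, and this algebra is two-sided Fréchet-Stein.
\item If $\HH(X)_U$ is two-sided Fréchet-Stein, then the closure $\overline{\OX}$ of the image of $\OX(X)$ in $\OX(U)$ is noetherian.
\end{enumerate}
\end{coro}
\begin{proof}
In (i), the image of $A$ is dense in $\OX(V/G)$. So the image of $H(X)$ is dense in $\HH(V)$, that is, $\HH(X)_V=\HH(V)$. Now apply Theorems \ref{teo hull} and \ref{teo Cherednik}.

For (ii), the map $\varphi$ with $\varphi(1)=1$ from Proposition \ref{prop linear forms} extends to a continuous left $\overline{\OX}$-linear retraction $\HH(X)_U\rightarrow\overline{\OX}$. It factors through one of the noetherian Banach algebras $E$ in a Fréchet-Stein presentation. Every ideal $J\subset\overline{\OX}$ satisfies $\varphi(JE)=J$, so ascending chains of ideals in $\overline{\OX}$ stabilize.
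\end{proof}

\end{document}
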